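\documentclass[preprint,12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Rotating axionic AdS$_D$ black holes with scalar hair that are not locally static}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in closed form a family of charged, rotating, planar AdS black holes with linear axions and scalar hair, in every dimension $D\geq4$. The rotating axionic AdS$_4$ black hole found recently is, away from extremality, a boost of a static geometry. The new metrics are not static on any open set of the exterior, their rotation being sustained by an axionic Chern--Simons term. They can be supported by one scalar field with an arbitrary non-minimal coupling. With three scalar fields, a single reconstructed Lagrangian with positive kinetic terms supports the whole family, so that the mass, the angular momentum, the electric charge and the axionic charge are independent integration constants. We obtain the thermodynamic quantities, verify the first law, and show that the family is locally thermodynamically stable.
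\end{abstract}

\maketitle

\section{Introduction}

The black hole (BH) of Bocharova, Bronnikov, Melnikov and Bekenstein \cite{BBM,Bek} showed that a non-minimally coupled scalar field can dress a horizon. With a negative cosmological constant the horizon may be planar, and axions that grow linearly along it then give a simple holographic model of momentum dissipation \cite{BCC,AW}. Static solutions with both ingredients are known for the conformal coupling \cite{CEKR} and for other values of the non-minimal coupling $\xi$ \cite{CGH}.

Much less is known in the presence of rotation. A static planar BH can always be boosted along a direction that is afterwards made compact \cite{Stachel,LZ,CEKR}. This produces angular momentum but leaves the local geometry unchanged. Bravo-Gaete, Santos, Herrera-Mendoza and Higuita-Borja \cite{BSHH} instead integrated a stationary ansatz directly. With a conformally coupled scalar $\phi$, a potential, and one axion whose kinetic term is multiplied by a function $\varepsilon(\phi)$, they found the metric
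\begin{equation}\label{old}
ds^2=-f_0\,dt^2+\frac{dr^2}{f_0}+r^2(d\theta+N^\theta dt)^2+r^2dy^2,\qquad
\frac{f_0}{r^2}=\frac1{\ell^2}-\frac{\eta}{\sqrt\alpha}N^\theta+(N^\theta)^2,
\end{equation}
with an explicit function $N^\theta(r)$. The solution has one integration constant. The parameters $\alpha$ and $\eta$ belong to the action and fix the ratio of angular momentum to mass, so that the rotation cannot be varied without changing the theory, a point stressed in Ref.~\cite{BG26}. Moreover, $\varepsilon\sim\phi^4$ vanishes in the vacuum. Higher dimensions and other values of $\xi$ were left open in Ref.~\cite{BSHH}.

There is a further limitation. Away from extremality, $f_0=r^2(N^\theta-N_1)(N^\theta-N_2)$ with constants $N_1<N_2$, and $N^\theta<N_1$ outside the horizon. Expanding both sides, one finds
\begin{align}
-f_0\,dt^2+r^2(d\theta+N^\theta dt)^2=\frac{r^2}{N_2-N_1}\Big[&-(N_1-N^\theta)(d\theta+N_2\,dt)^2\nonumber\\
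&+(N_2-N^\theta)(d\theta+N_1\,dt)^2\Big].\label{diag}
\end{align}
The metric (\ref{old}) is therefore itself the boost of a static, anisotropic BH. As we will see, the same is true of every non-extremal homogeneous solution of this type, whatever the dimension and the coupling functions.

A new ingredient is thus needed, and we take it to be the coupling of the axions to a Maxwell field $F=dA$. Throughout the paper,
\[
n=D-3,\qquad p=D-1=n+2,\qquad 8\pi G=1,
\]
and the AdS radius is set to one. In the Einstein frame, the action is
\begin{align}
S={}&\int d^Dx\sqrt{-g}\Big[\frac R2-\frac12G_{IJ}\nabla_\mu X_I\nabla^\mu X_J-U-\frac\varepsilon2\sum_{i=1}^n\nabla_\mu\psi_i\nabla^\mu\psi_i-\frac Z4F_{\mu\nu}F^{\mu\nu}\Big]\nonumber\\
&+\frac\lambda2\int A\wedge F\wedge d\psi_1\wedge\dots\wedge d\psi_n .\label{action}
\end{align}
Here $G_{IJ}$, $U$, $\varepsilon$ and $Z$ depend on the scalars $X_I$, and $U$ includes the cosmological constant. For $D=4$ the last term is the usual interaction $\psi F\wedge F$.

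It is well known that a Chern--Simons term can drag frames in this way. It does so in the five-dimensional charged magnetic branes of D'Hoker and Kraus \cite{DK}, which at general temperature are constructed numerically \cite{DK,Ammon}. Exact rotating solutions have been found with topological terms built from auxiliary forms \cite{DL}, among them the five-dimensional axionic BHs of Ref.~\cite{BHOZ}. The latter are asymptotically Lifshitz with dynamical exponent between $2$ and $3$, and one constant controls their angular momentum, electric charge and axionic charges. The Kerr-like BHs of gauged supergravity \cite{CCLP} carry no linear axions, while the planar axionic NUT spacetimes \cite{CEFH} have a twisted boundary. We know of no earlier closed-form, non-extremal AdS BH with linear axions and a flat boundary that fails to be locally static.

In this paper we show the following, for every $D\ge4$.
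\begin{itemize}
\item[(i)] There is a closed-form family of such BHs. It has a regular horizon and no closed timelike curves outside it, and its charged members are nowhere locally static in the exterior.
\item[(ii)] For every real $\xi$, each member is supported by a single scalar with non-minimal coupling $\xi$. The neutral members need no Maxwell field and answer the two questions left open in Ref.~\cite{BSHH}.
\item[(iii)] With three scalars, one fixed action (\ref{action}) supports the whole family. The mass, angular momentum, electric charge and axionic charge are then independent.
\end{itemize}
In all cases the kinetic terms are strictly positive on and outside the horizon, the AdS vacuum included. As in Refs.~\cite{BSHH,CGH,Anabalon,FLW}, the coupling functions are reconstructed from the solution. To obtain (iii), we extend this method by reading the scalar kinetic matrix off the Regge--Teitelboim surface term.

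Section \ref{sec:sol} contains the solution and the proofs of these properties. The thermodynamics, including the independence of the charges, is treated in Section \ref{sec:thermo}, and we conclude in Section \ref{sec:concl}. Two appendices give the field equations and the conserved charges.

\section{Spinning axionic black holes dressed with scalar fields in $D$ dimensions}\label{sec:sol}

Consider the ansatz
\begin{align}
ds^2&=-e^{2\nu}(dt+\omega\,d\theta)^2+e^{2\gamma}d\theta^2+e^{2\beta}\sum_{i=1}^ndy_i^2+\frac{N^2}{w^2}dz^2,\qquad N=e^{\nu+\gamma+n\beta},\nonumber\\
A&=a\,dt+A_\theta\,d\theta,\qquad \psi_i=By_i,\qquad X_I=X_I(z),\label{ansatz}
\end{align}
where $B>0$ is constant, all functions depend on $z$, and the boundary is at $z=0$. A prime denotes the outward derivative $-w\,d/dz$. We also write
\begin{gather}
\kappa=\lambda B^n,\qquad s=\gamma+n\beta,\qquad \cR=e^{2\nu-2\gamma},\qquad \cT=\cR\,\omega'^2,\nonumber\\
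\cQ=Ze^{-2\nu}a',\qquad \cB=Ze^{-2\gamma}(A_\theta'-\omega a').\label{defs}
\end{gather}
By a linear change of $(t,\theta)$ we take $\partial_t$ to generate the horizon. At a regular non-degenerate horizon, $e^{2\nu}$ and $w$ have simple zeros while $\omega,\gamma,\beta,a,A_\theta$ and $X_I$ are smooth. Hence $\cB$ and $\cR\omega'$ vanish there, and we choose the gauge in which $a$ does too.

With these conditions, Appendix \ref{app:eom} shows that the Einstein, Maxwell and axion equations are equivalent to the first-order system
\begin{equation}\label{first}
\cR\,\omega'=\kappa a^2,\qquad (\nu-\gamma)'=j+a\cQ,\qquad \kappa A_\theta'=(\cQ+\kappa\omega a)',\qquad \cB=\kappa a,
\end{equation}
with $j$ a constant, together with
\begin{align}
N^2B^2e^{-2\beta}\varepsilon&=(\gamma-\beta)''+a\cQ'+\tfrac12\cT,\label{eqeps}\\
-2N^2U&=(n+1)\gamma''+\cQ a'+na\cQ'+\tfrac12(n-1)\cT,\label{eqU}\\
G_{IJ}X_I'X_J'&=-s''+2\nu's'+2n\gamma'\beta'+n(n-1)\beta'^2-a\cQ'.\label{eqK}
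\end{align}
First integrals of the kind (\ref{first}) are familiar from three- and five-dimensional Chern--Simons systems \cite{MCGL,DK}.

The first equation in (\ref{first}) explains eq.~(\ref{diag}). Without the Maxwell field, or without the Chern--Simons term, $\omega$ is constant and the metric is diagonal in the coordinates $(t+\omega\theta,\theta)$. A non-degenerate diagonal metric cannot change the signs of its entries, so $\partial_t$ stays timelike and the whole exterior is locally static. The conclusion survives a $z$-dependent Weyl rescaling, and so holds for any non-minimal coupling with a positive effective Newton constant.

\subsection{The solution}

Fix a coupling with $0<\lambda^2\le1/2$. The solution depends on three constants $B>0$, $m>0$ and $q\in\mathbb R$, to which a boost will add a fourth. Define
\begin{gather}
(X_1,X_2,X_3)=Bz\,(1,q,m),\qquad \Sigma=X_1^2+X_2^2+X_3^2,\nonumber\\
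E=1-X_1^nX_3^2=1-(r_hz)^p,\qquad r_h=Bm^{2/p},\label{XE}\\
f=\frac{\Sigma}{\Sigma+E},\qquad C^{2n+2}=\frac{e^{-2f}}{(1+X_1^2)^n}.\nonumber
\end{gather}
We also need the polynomials
\begin{equation}
u=1+x^n,\quad P_1=x^p\Big(1+\frac{p\,x^n}{p+n}\Big),\quad P_2=x^p\Big(1+\frac{2p\,x^n}{p+n}+\frac{p\,x^{2n}}{p+2n}\Big),
\end{equation}
which satisfy $dP_1=u\,d(x^p)$ and $dP_2=u^2\,d(x^p)$. The variable $x\ge0$ is tied to $z$ by
\begin{equation}\label{xdef}
P_2-\lambda^2Ex^p=X_1^p,\qquad\text{that is,}\qquad (Bz)^p=\frac{P_2-\lambda^2x^p}{1-\lambda^2m^2x^p}.
\end{equation}
Finally, let
\begin{equation}\label{HPi}
H=1+q^2P_1,\qquad \omega=-\lambda q^2x^p,\qquad \Pi=u\sqrt{\frac{1-\lambda^2m^2x^p}{u^2-\lambda^2E}}.
\end{equation}
The BH is then
\begin{equation}\label{metric}
ds^2=\frac{C^2}{z^2}\Big[-\frac{E}{H^2}(dt+\omega\,d\theta)^2+\frac{e^{-2f}dz^2}{H^2E}+d\theta^2+(1+X_1^2)\sum_{i=1}^ndy_i^2\Big],
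\end{equation}
with $\psi_i=By_i$ and
\begin{equation}\label{gauge}
a=\sqrt p\,qB\,\frac{E\,\Pi}{uH},\qquad \cQ=\sqrt p\,qB^{n+1}\Pi,\qquad A_\theta=\frac{\cQ-\cQ|_{z=0}}{\kappa}+\omega a .
\end{equation}
The exterior is $0<z<1/r_h$. All these expressions are elementary functions of $x$, which may be used as the radial coordinate.

Let us verify eqs.~(\ref{first}). Write $\cD=z\,d/dz$ and $W=Ez^{-p}$. For the metric (\ref{metric}) we have $w=zW$ and $\cR=E/H^2$, so that a prime is the operator $-W\cD$. Since $\cD E=-p(1-E)$, differentiating eq.~(\ref{xdef}) gives
\begin{equation}\label{Dx}
\cD x^p=\frac{p\,X_1^p\,\Pi^2}{u^2},\qquad\text{or}\qquad (x^p)'=-\frac{pB^pE\,\Pi^2}{u^2}.
\end{equation}
It follows that $\cR\omega'=\kappa a^2$ and $-H'/H=a\cQ$. These are the first two equations in (\ref{first}), with
\begin{equation}
j=\frac{E'}{2E}=\frac p2\,r_h^p .
\end{equation}
The third holds by the definition of $A_\theta$. For the fourth, eqs.~(\ref{HPi}) and (\ref{gauge}) give
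\[
\cQ^2-\frac{\kappa^2a^2}{\cR}-2j\kappa\omega=p\,q^2B^{2n+2}.
\]
Differentiating this and using the first two equations, we find $\cQ(\cQ'+\kappa a\omega')=\kappa^2aa'/\cR$. This is $\cB=\kappa a$, once $Z$ is fixed by the definition of $\cQ$ to be $Z=e^{2\nu}\cQ/a'$. For $q=0$ the gauge field vanishes and there is nothing to check.

\subsection{The coupling functions}

We now regard every quantity as a function on the region of field space
\[
\mathbb D=\{X\in\mathbb R^3:\ X_1\ge0,\ \ X_1^nX_3^2\le1\},
\]
on which $0\le E\le1$ and $\cD=X_I\partial_I$. This region is star-shaped. Each solution traces a segment in it, from the vacuum $X=0$ to the horizon $E=0$, and these segments are dense.

For fixed $E\in[0,1]$, the function $(P_2-\lambda^2Ex^p)^{1/p}$ is analytic and unbounded on $x\ge0$, with positive derivative. The first form of eq.~(\ref{xdef}) therefore defines $x/X_1$ as a positive analytic function on $\mathbb D$. The constants $q$ and $m$ enter eq.~(\ref{HPi}) only through
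\[
q^2x^p=X_1^nX_2^2\,(x/X_1)^p,\qquad m^2x^p=(1-E)\,(x/X_1)^p .
\]
Furthermore, $x^p\le P_2\le u^2x^p$ implies
\begin{equation}\label{bounds}
1-\lambda^2E\le (X_1/x)^p\le u^2-\lambda^2E,
\end{equation}
and in particular $m^2x^p\le1$. Hence $H$ and $\Pi$ are positive analytic functions on $\mathbb D$ in which $B$, $q$ and $m$ no longer appear.

We need the following logarithmic derivatives, all obtained from eq.~(\ref{Dx}):
\begin{gather}
h:=\cD\ln H=\frac{p\,X_1^nX_2^2\,\Pi^2}{uH},\qquad
\cD\ln u=\frac{n\,x^n}{u}\Big(\frac{X_1}{x}\Big)^{p}\,\frac{1-\lambda^2m^2x^p}{u^2-\lambda^2E},\nonumber\\
\tau_0:=p(1-E)+E\,\cD\ln u,\qquad b:=-\cD\ln\Pi=\frac{\lambda^2\tau_0}{u^2-\lambda^2E},\label{logs}\\
\tau:=-E\,\cD\ln\frac{E\,\Pi}{uH}=\tau_0+E(b+h).\nonumber
\end{gather}
By eq.~(\ref{bounds}), $0\le\cD\ln u\le n$. Thus $\tau_0\le p$, and $\lambda^2\le1/2$ gives
\begin{equation}\label{bbound}
0\le b\le p<2(n+1).
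\end{equation}
Each of $h$, $b$ and $\tau$ is $X_1^n$ times a non-negative analytic function. For $\tau$ this function is strictly positive, because $E$ and $X_3$ do not vanish together.

With $k=X_1^2/(1+X_1^2)$ and $\Theta=n+1+\cD f$, the metric gives
\begin{equation}\label{primes}
s'=W\Theta,\qquad \gamma'=W\,\frac{\Theta+nk}{n+1},\qquad \beta'=W\,\frac{\Theta-k}{n+1},\qquad \nu'=\gamma'+j+Wh .
\end{equation}
We also have $a\cQ=Wh$, $a\cQ'=W^2hb$, $a'=z^{-p}\tau a$ and $\cT=\lambda^2EW^2h^2/u^2$, while $(Wg)'=Wz^{-p}(p-E\cD)g$ for any function $g$. Then $Z=e^{2\nu}\cQ/a'$ and eqs.~(\ref{eqeps})--(\ref{eqK}) become
\begin{align}
Z&=\frac{C^2uX_1^n}{H\tau},\label{Z}\\
\varepsilon&=\frac{H^2e^{2f}}{k}\Big[(p-E\cD)k+Ehb+\frac{\lambda^2E^2h^2}{2u^2}\Big],\label{eps}\\
U&=-\frac{H^2e^{2f}}{2C^2}\Big[(p-E\cD)(\Theta+nk)+h\tau+nEhb+\frac{(n-1)\lambda^2E^2h^2}{2u^2}\Big],\label{U}\\
G_{IJ}X_IX_J&=K:=\cD^2f+\frac{p\,\Theta\,\cD f+nk(2\Theta-k)}{n+1}+h(2\Theta-b).\label{K}
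\end{align}
The divisibility of $h$, $b$ and $\tau$ by $X_1^n$ shows that these four functions are analytic on $\mathbb D$ and that $Z>0$. Since $\cD k\le2k$, we have $\varepsilon\ge nH^2e^{2f}>0$. The potential takes the AdS value $U(0)=-(D-1)(D-2)/2$.

For the sign of $K$, note that away from $X=0$
\begin{equation}\label{Df}
\cD f=\frac{\Sigma\,(p-nE)}{(\Sigma+E)^2}>0,\qquad
\frac{\cD^2f}{\cD f}=2+\frac{np(1-E)}{p-nE}-\frac{4\Sigma-2p(1-E)}{\Sigma+E}\ge-2 .
\end{equation}
Together with $\Theta\ge n+1$, $k<1$ and eq.~(\ref{bbound}), this yields
\begin{equation}\label{Kpos}
K\ge n\,\cD f>0\quad(X\ne0),\qquad K=2(n+4)\Sigma+2nX_1^2+O(X^3).
\end{equation}
Only the scalar field equations remain. We satisfy them in two different ways.

\subsection{One scalar field with arbitrary non-minimal coupling}

Fix $q$ and $m$, and replace the three scalars by the single canonical field
\begin{equation}
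\chi=\int_0^{Bz}\sqrt{K(\zeta,q\zeta,m\zeta)}\;\frac{d\zeta}{\zeta},
\end{equation}
which satisfies eq.~(\ref{eqK}). By eq.~(\ref{Kpos}), $\chi$ is an analytic function of $Bz$ with positive derivative, from the boundary to the horizon inclusive. Equations (\ref{Z})--(\ref{U}) thus define analytic functions of $\chi$ that do not involve $B$. All the other field equations hold and $d\chi/dz\neq0$, so the equation for $\chi$ follows from the Bianchi identity.

Now let $\xi\in\mathbb R$, write $\Upsilon=1-\xi\phi^2$, and define $\phi$ by $\phi|_{\chi=0}=0$ and
\begin{equation}
\frac{d\chi}{d\phi}=\frac1\Upsilon\sqrt{\Upsilon+\frac{4(D-1)}{D-2}\,\xi^2\phi^2}.
\end{equation}
The integral of the right-hand side diverges at both ends of the interval on which $\Upsilon>0$. Hence $\phi$ is defined and analytic for every value of $\chi$. In terms of $\tilde g_{\mu\nu}=\Upsilon^{-2/(D-2)}g_{\mu\nu}$, the Chern--Simons term is unchanged and the rest of the Lagrangian becomes
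\begin{gather}
\frac12\tilde R-\frac12\xi\tilde R\phi^2-\frac12(\tilde\nabla\phi)^2-\tilde U-\frac{\tilde\varepsilon}2\sum_i(\tilde\nabla\psi_i)^2-\frac{\tilde Z}4F^2,\label{jordan}\\
\tilde U=\Upsilon^{\frac D{D-2}}U,\qquad \tilde\varepsilon=\Upsilon\varepsilon>0,\qquad \tilde Z=\Upsilon^{\frac{D-4}{D-2}}Z>0.\nonumber
\end{gather}
This proves (ii). For $q=0$ the Maxwell field can be dropped, leaving an action of the form used in Ref.~\cite{BSHH}, now for any $D$ and $\xi$.

\subsection{A single Lagrangian for the whole family}

In the action (\ref{jordan}), $q$ and $m$ are couplings, just as $\alpha$ and $\eta$ are in eq.~(\ref{old}). To make them integration constants we keep the three fields $X_I$. The functions $Z$, $\varepsilon$ and $U$ are already free of $B$, $q$ and $m$, and so far only one component of $G_{IJ}$ has been fixed, by eq.~(\ref{K}). Consider the one-form $\Xi=\Xi_IdX_I$ on $\mathbb D$ given by
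\begin{align}
\Xi={}&d(\cD f)+\Big(\frac{p\Theta+nk}{n+1}+h\Big)df+\frac{\Sigma\,dE+\frac p2(1-E)\,d\Sigma}{(\Sigma+E)^2}+\Theta\,\frac{dH}{H}\nonumber\\
&+h\Big(n\frac{dX_1}{X_1}+\frac{dX_2}{X_2}+\frac{d\Pi}{\Pi}\Big)+\frac{nk(\Theta+n+1-k)}{n+1}\,\frac{dX_1}{X_1}.\label{Xi}
\end{align}
It is analytic, because $h$ is divisible by $X_1X_2$ and $k$ by $X_1$. Replacing each $d$ by $\cD$ gives $\Xi_IX_I=K$. In Appendix \ref{app:charges} we show that all three scalar equations hold, for every $(B,q,m)$, provided that
\begin{equation}\label{GX}
G_{IJ}X_J=\Xi_I .
\end{equation}

It remains to solve eq.~(\ref{GX}) with a symmetric positive matrix. The linear part of $\Xi$ is $(n+4)\,d\Sigma+2nX_1dX_1$. Taylor's formula therefore gives $\Xi_I=G^0_{IJ}X_J+T_{IJL}X_JX_L$, where
\[
G^0_{IJ}=2(n+4)\delta_{IJ}+2n\,\delta_{I1}\delta_{J1},\qquad T_{IJL}=\int_0^1(1-\zeta)\,(\partial_J\partial_L\Xi_I)(\zeta X)\,d\zeta .
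\]
For any function $c(X)$, the matrix
\begin{equation}\label{G}
G_{IJ}=G^0_{IJ}+(T_{IJL}+T_{JIL}-T_{LIJ})X_L+c\,(\Sigma\,\delta_{IJ}-X_IX_J)
\end{equation}
is symmetric and obeys eq.~(\ref{GX}). At $X=0$ it equals $G^0$, which is positive definite. At $X\neq0$, the matrix multiplying $c$ is positive semi-definite with kernel spanned by $X$, and $G_{IJ}X_IX_J=K>0$. Thus $G_{IJ}$ is positive definite at that point once $c$ is large enough. Positivity is an open condition and is preserved when $c$ increases, so a partition of unity gives a smooth $c(X)$ that works on all of $\mathbb D$. We take it even in $X_2$ and $X_3$, like the other couplings.

Equations (\ref{Z})--(\ref{U}) and (\ref{G}) therefore define one action, with positive kinetic terms, that is solved by eqs.~(\ref{XE})--(\ref{gauge}) for all $B$, $q$ and $m$.

\subsection{Horizon and rotation}

The metric $z^2ds^2$ is analytic at $z=0$, where it reduces to $-dt^2+dz^2+d\theta^2+\sum_idy_i^2$. The solution is thus asymptotically AdS with a flat boundary. With $dv=dt-e^{-f}dz/E$, the first two terms in the bracket of eq.~(\ref{metric}) become
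\[
-H^{-2}\big[E(dv+\omega\,d\theta)^2+2e^{-f}dz\,(dv+\omega\,d\theta)\big].
\]
Since also $a\propto E$, the metric and the matter fields are analytic across $z=1/r_h$. This surface is a non-degenerate Killing horizon of $\partial_t$. Just behind it, $z$ increases along every future-directed causal curve, so it is an event horizon.

The fourth constant $\Omega\in(-1,1)$ is introduced by
\begin{equation}\label{boost}
t=\Gamma(\bar t-\Omega\bar\theta),\qquad \theta=\Gamma(\bar\theta-\Omega\bar t),\qquad \Gamma=(1-\Omega^2)^{-1/2},
\end{equation}
with $\bar\theta$ periodic. The horizon generator is then proportional to $\partial_{\bar t}+\Omega\,\partial_{\bar\theta}$. The squared norm of $\partial_{\bar\theta}$ is $\Gamma^2e^{2\gamma}[1-\cR(\omega-\Omega)^2]$, which is positive in the exterior because
\[
\sqrt{\cR}\,|\omega-\Omega|\le\frac{|\Omega|+|\lambda|q^2x^p}{1+q^2P_1}<1 .
\]
The slices of constant $\bar t$ are therefore spacelike, and the exterior has no closed timelike curves.

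We now prove that, for $q\neq0$, no open subset of the exterior admits a timelike, hypersurface-orthogonal Killing vector $V$. The argument applies to both $g$ and $\tilde g$, and does not assume that $V$ is one of the manifest symmetries.

First, $V$ has no radial component. For any metric of the form (\ref{ansatz}),
\[
R^{y_1}{}_{y_1}-\tfrac12(R^t{}_t+R^\theta{}_\theta)=\square\big(\tfrac12(\nu+\gamma)-\beta\big),
\]
and in our case this equals $nB^2z^2+O(z^3)$. The eigenvalues of $R^\mu{}_\nu$ all tend to $-p$ at the boundary, so they cannot all be constant. Some coefficient of the characteristic polynomial is then a non-constant analytic function of $z$. Since $V$ preserves it, $V^z=0$, and the mixed components of the Killing equation give $\partial_zV^\mu=0$.

Next, fix the coordinates other than $z$. The pair $(V^t,V^\theta)$ is constant, and it is nonzero because $V$ is timelike. The $(z,t,\theta)$ component of $V\wedge dV=0$ states that the direction of $(V_t,V_\theta)$ does not depend on $z$. Hence there is a constant pair $(Y^t,Y^\theta)\neq0$ with $V_tY^t+V_\theta Y^\theta=0$, that is,
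\begin{equation}
V^\theta Y^\theta=\cR\,(V^t+\omega V^\theta)(Y^t+\omega Y^\theta)
\end{equation}
on an interval of $z$. By analyticity this holds up to the horizon, where $\cR=0$, so that $V^\theta Y^\theta=0$. One of the last two factors must then vanish identically. This is impossible, because $\omega=-\lambda q^2x^p$ is not constant. This completes the proof of (i).

\section{Thermodynamics of the rotating family}\label{sec:thermo}

We work in the three-scalar theory, where the parameters can be varied at fixed action. The axion gradient $B$ is a boundary source, and we hold it fixed at first.

The scalars fall off as $z$, which corresponds to a squared mass $2-D$. For $D=4$ this is the conformal value, for which mixed boundary conditions are allowed \cite{BF,CCPS}. By the reflection symmetries of $G_{IJ}$, its normal coordinates at the origin are proportional to $X_1+O(X^2)$ and to $X_I[1+c_IX_1+O(X^2)]$ for $I=2,3$, with constants $c_I$. The first has a leading coefficient fixed by $B$. For the other two, the ratio of the subleading to the leading coefficient is $c_IB$. All four-dimensional solutions with the same $B$ therefore obey the same scalar boundary conditions. For $D\ge5$ the leading coefficients are usually interpreted as sources, and they vary with $q$ and $m$. In every dimension, we define the mass by integrating the Regge--Teitelboim surface term \cite{RT,IW} along the family.

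Let $\sigma$ be the coordinate volume of the directions $(\bar\theta,y_i)$, and let
\begin{equation}
\mu=a|_{z=0}=\frac{\sqrt p\,qB}{\sqrt{1-\lambda^2}},\qquad\text{so that}\qquad \cQ|_{z=0}=B^n\mu .
\end{equation}
At the horizon $f=1$. The surface gravity, the area and the gauge potential then give
\begin{equation}\label{TS}
T=\frac{p\,e\,r_h}{4\pi\Gamma},\qquad \mathcal S=\frac{2\pi\sigma\Gamma\,r_h^{\,n+1}}{e},\qquad \Phi=\frac\mu\Gamma,
\end{equation}
where $e$ is Euler's number, and the angular velocity is $\Omega$. The mass, angular momentum and electric charge are computed in Appendix \ref{app:charges}:
\begin{align}
\mathcal M&=\frac{\sigma\Gamma^2}{2}\Big[(n+1+\Omega^2)\,r_h^p+B^n\mu^2(1-2\lambda\Omega+\Omega^2)\Big],\nonumber\\
\mathcal J&=\frac{\sigma\Gamma^2}{2}\Big[p\,\Omega\,r_h^p+B^n\mu^2(2\Omega-\lambda-\lambda\Omega^2)\Big],\label{MJQ}\\
Q&=\sigma\Gamma B^n\mu\,(1-\lambda\Omega).\nonumber
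\end{align}
A charged solution has $\mathcal J=-\sigma\kappa\mu^2/2\neq0$ even at $\Omega=0$. This is the analogue of the equilibrium energy current of anomaly-induced transport \cite{Land}.

Combining eqs.~(\ref{TS}) and (\ref{MJQ}), the Gibbs free energy is
\begin{equation}\label{Gibbs}
\mathcal G=\mathcal M-T\mathcal S-\Omega\mathcal J-\Phi Q
=-\frac\sigma2\Big[\Big(\frac{4\pi\Gamma T}{p\,e}\Big)^p+B^n\Phi^2\,\frac{1-\lambda\Omega}{1-\Omega^2}\Big].
\end{equation}
Its derivatives with respect to $T$, $\Omega$ and $\Phi$ are $-\mathcal S$, $-\mathcal J$ and $-Q$, which is the first law
\begin{equation}\label{law}
\delta\mathcal M=T\delta\mathcal S+\Omega\,\delta\mathcal J+\Phi\,\delta Q .
\end{equation}
If the axionic charge $\omega_a=\sigma B$ is also varied, eq.~(\ref{law}) acquires a term $\Psi_a\delta\omega_a$. We define $\Psi_a=\partial\mathcal G/\partial\omega_a=-n\Phi Q/(2\omega_a)$, which includes the work done by the scalar boundary data tied to $B$. The homogeneity of $\mathcal G$ in $(T,\Phi,B)$ gives the Smarr relation
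\begin{equation}
\mathcal M=\frac{D-2}{D-1}\,(T\mathcal S+\Phi Q)+\Omega\mathcal J+\frac{\Psi_a\omega_a}{D-1}.
\end{equation}

Finally, $-\mathcal G$ has a positive definite Hessian in $(T,\Omega,\Phi)$. Up to positive constants, its two terms are $T^p/g_1^{\,p-1}$ and $\Phi^2/g_2$, where
\[
g_1=(1-\Omega^2)^{\frac p{2(p-1)}},\qquad g_2=\frac{1-\Omega^2}{1-\lambda\Omega}.
\]
Both $g_1$ and $g_2$ are positive and have negative second derivative for $|\Omega|<1$. The functions $T^p/g^{p-1}$ and $\Phi^2/g$ are jointly convex and non-increasing in $g$. Hence the first term has a positive definite Hessian in $(T,\Omega)$, while the second is convex with a positive second derivative in $\Phi$, and the claim follows.

Every member of the family is therefore locally thermodynamically stable at fixed $B$. Moreover, the map $(T,\Omega,\Phi)\mapsto(\mathcal S,\mathcal J,Q)$ has nonzero Jacobian, and by eq.~(\ref{law}) so does the map to $(\mathcal M,\mathcal J,Q)$. The four charges $\mathcal M$, $\mathcal J$, $Q$ and $\omega_a$ are thus independent, which completes the proof of (iii).

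\section{Conclusions and discussions}\label{sec:concl}

Within the homogeneous ansatz (\ref{ansatz}), scalars and axions alone can only produce non-extremal BHs that are locally static, and the solution of Ref.~\cite{BSHH} is of this kind. Coupling the axions to a Maxwell field removes the obstruction, and the equations can still be solved in closed form in every dimension $D\geq4$. Each solution can be dressed with one scalar field for any $\xi$. With three scalars, one theory contains a BH for every $T>0$, $|\Omega|<1$, $\Phi\in\mathbb R$ and $B>0$, and the non-static geometries are continuously connected to static ones.

The couplings were reconstructed, and we do not claim that they come from supergravity. We have studied the exterior and a neighborhood of the horizon, but not the deep interior, and the stability shown above is thermodynamic only. Chern--Simons terms can trigger spatially modulated instabilities, which deserve a separate analysis.

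A natural application is to the holographic superconductors of Refs.~\cite{BSHH,BHOZ,BG26}. There, a change in the rotation is accompanied by a change in the couplings or in the other charges. On the four-dimensional backgrounds found here, the rotation can be varied with the action, the temperature, the axionic charge and the scalar boundary conditions all held fixed.

\appendix

\section{Equations of motion}\label{app:eom}

For the ansatz (\ref{ansatz}) we have $F\wedge F=0$, and the axion equations hold identically. So do the $z$ and $y_i$ components of the Maxwell equations, and the off-diagonal Einstein equations other than the $(t,\theta)$ one. The $(y_i,y_i)$ equations coincide. With the orientation $dt\wedge d\theta\wedge dz\wedge dy_1\wedge\dots\wedge dy_n$, the remaining equations follow from the reduced action $\int L\,dz$, where, up to total derivatives,
\begin{align}
wL={}&\nu's'+n\gamma'\beta'+\tfrac12n(n-1)\beta'^2+\tfrac14\cR\,\omega'^2-\tfrac12G_{IJ}X_I'X_J'\nonumber\\
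&+\tfrac12Z\big[e^{-2\nu}a'^2-e^{-2\gamma}(A_\theta'-\omega a')^2\big]+\kappa aA_\theta'-N^2U-\tfrac n2\mathcal Y,\label{L}
\end{align}
and $\mathcal Y=N^2B^2e^{-2\beta}\varepsilon$. Recall that each prime contains a factor of $w$.

Varying $A_\theta$, $\omega$ and $a$ gives
\begin{equation}
\cB'=\kappa a',\qquad (\cR\omega')'=2\cB a',\qquad (\cQ+\omega\cB)'=\kappa A_\theta'.
\end{equation}
Since $\cB$, $\cR\omega'$ and $a$ vanish at the horizon, these are equivalent to the fourth, first and third equations in (\ref{first}). They imply
\[
\mathcal F:=\cB\,(A_\theta'-\omega a')=a\cQ'+\cT .
\]
Varying $\nu$, $\gamma$, $\beta$ and $w$ gives
\begin{align}
s''&=\tfrac12\cT-\cQ a'-2N^2U-n\mathcal Y,\label{Enu}\\
(\nu+n\beta)''&=-\tfrac12\cT+\mathcal F-2N^2U-n\mathcal Y,\label{Ega}\\
\big(\nu+\gamma+(n-1)\beta\big)''&=-2N^2U-(n-1)\mathcal Y,\label{Ebe}\\
G_{IJ}X_I'X_J'&=2\nu's'+2n\gamma'\beta'+n(n-1)\beta'^2\nonumber\\
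&\quad+\tfrac12\cT+\cQ a'-\mathcal F+2N^2U+n\mathcal Y.\label{Ew}
\end{align}
The difference of eqs.~(\ref{Ega}) and (\ref{Enu}) is $(\nu-\gamma)''=(a\cQ)'$, which integrates to the second equation in (\ref{first}). The difference of eqs.~(\ref{Ebe}) and (\ref{Ega}) is eq.~(\ref{eqeps}). Substituting it into eq.~(\ref{Enu}) gives eq.~(\ref{eqU}). Eliminating $2N^2U+n\mathcal Y$ between eqs.~(\ref{Enu}) and (\ref{Ew}) gives eq.~(\ref{eqK}). Each of these steps is reversible.

\section{Surface term, scalar equations and conserved charges}\label{app:charges}

Let $G_{IJ}$ be any symmetric matrix obeying eq.~(\ref{K}). The family then solves all the equations except possibly those of the scalars, whose Euler--Lagrange expressions we denote by $\mathcal E_I$. On the family, the outward radial momenta of $L$ are
\begin{gather*}
\pi_\nu=s',\qquad \pi_\gamma=\nu'+n\beta',\qquad \pi_\beta=n\big(\nu'+\gamma'+(n-1)\beta'\big),\\
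\pi_\omega=\tfrac12\kappa a^2,\qquad \pi_a=\cQ+\kappa\omega a,\qquad \pi_{A_\theta}=0,\qquad \pi_I=-G_{IJ}X_J'.
\end{gather*}
Multiplying $e^\nu$, $a$, $w$ and $1/\omega$ by a common constant multiplies $L$ by the same constant. The scalars do not take part in this rescaling, so the other field equations alone imply
\[
wL=(\pi_\nu+a\pi_a-\omega\pi_\omega)' .
\]
Let $\delta$ be a variation of $q$ and $m$ at fixed $B$ and $z$. The Lagrangian does not contain $q$ or $m$, so $\delta L$ is $\mathcal E_I\delta X_I$ plus the usual total derivative. Comparing this with the variation of the last expression for $L$, we obtain
\begin{gather}
w\,\mathcal E_I\,\delta X_I=\cH',\label{ident}\\
\cH=\delta\pi_\nu-\pi_\nu\delta\nu-\pi_\gamma\delta\gamma-\pi_\beta\delta\beta+a\,\delta\cQ+G_{IJ}X_I'\,\delta X_J,\nonumber
\end{gather}
where the terms containing $\omega$ have cancelled. Up to sign, $\cH$ is the surface term of Refs.~\cite{RT,IW} for the vector $\partial_t$.

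To evaluate it, we use eq.~(\ref{primes}) together with
\begin{gather*}
\delta\gamma=\delta\beta=-\frac{\delta f}{n+1},\qquad \delta\nu=\delta\gamma+\frac{\delta E}{2E}-\frac{\delta H}{H},\qquad \delta W=z^{-p}\delta E=-\delta(r_h^p),\\
\pi_\nu+\pi_\gamma+\pi_\beta=(n+1)(\nu'+s'),\qquad X_I'=-WX_I .
\end{gather*}
The result is
\begin{align*}
\cH=\tfrac12\Theta\,\delta W+j\,\delta f+W\Big[&\delta(\cD f)+\Big(\frac{p\Theta+nk}{n+1}+h\Big)\delta f+\Theta\frac{\delta H}H\\
&+h\Big(\frac{\delta X_2}{X_2}+\frac{\delta\Pi}\Pi\Big)-G_{IJ}X_I\,\delta X_J\Big].
\end{align*}
From eq.~(\ref{Df}), $2j=pz^{-p}(1-E)$ and $\delta f=(E\,\delta\Sigma-\Sigma\,\delta E)/(\Sigma+E)^2$, we have
\[
\tfrac12\cD f\,\delta W+j\,\delta f=W\,\frac{\Sigma\,\delta E+\frac p2(1-E)\,\delta\Sigma}{(\Sigma+E)^2}.
\]
Since $\delta X_1=0$, comparison with eq.~(\ref{Xi}) gives
\begin{equation}\label{Hfinal}
\cH=-\frac{n+1}{2}\,\delta(r_h^p)+W\,(\Xi_I-G_{IJ}X_J)\,\delta X_I .
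\end{equation}
If eq.~(\ref{GX}) holds, $\cH$ is independent of $z$. The variations $\delta X_2=Bz\,\delta q$ and $\delta X_3=Bz\,\delta m$ are independent, so eq.~(\ref{ident}) gives $\mathcal E_2=\mathcal E_3=0$. The Bianchi identity $\mathcal E_IX_I'=0$ then gives $\mathcal E_1=0$. All the scalar equations are therefore satisfied.

We turn to the charges. At the boundary, $\cH=-\delta T^{tt}+\mu\,\delta J^t$ defines the energy density $T^{tt}$ in the frame $(t,\theta)$. The electric current is given by the Maxwell fluxes,
\[
(J^t,J^\theta)=(\cQ,-\cB)|_{z=0}=B^n\mu\,(1,-\lambda).
\]
By eq.~(\ref{Hfinal}), $\delta T^{tt}$ is finite and integrable. We fix its additive constant, which may depend on $B$, by requiring that $T^{tt}$ vanish at $r_h=\mu=0$.

The other components in the $(t,\theta)$ plane follow from the traceless part of that block of the Brown--York tensor \cite{BY,BK}. This part receives no counterterm contribution, because the slices of constant $z$ are flat and the scalars and axions are invariant under boosts in this plane. Using eq.~(\ref{first}),
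\[
T^{tt}+T^{\theta\theta}=(\nu-\gamma)'\big|_{z=0}=j+B^n\mu^2,\qquad T^{t\theta}=-\tfrac12\cR\omega'\big|_{z=0}.
\]
Altogether,
\begin{equation}
T^{tt}=\frac{(n+1)r_h^p+B^n\mu^2}{2},\qquad T^{\theta\theta}=\frac{r_h^p+B^n\mu^2}{2},\qquad T^{t\theta}=-\frac{\lambda B^n\mu^2}{2}.
\end{equation}
After the boost (\ref{boost}), the quantities $\mathcal M=\sigma T^{\bar t\bar t}$, $\mathcal J=\sigma T^{\bar t\bar\theta}$ and $Q=\sigma J^{\bar t}$ take the values given in eq.~(\ref{MJQ}).

\end{document}
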